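# The exact growth threshold for $n$-parameter normal families of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubel asked whether a normal family of entire functions can depend holomorphically on two honest complex parameters. He, Tang and Zhang recently showed that it can. We determine exactly how fast such a family must grow, for every number of parameters. For $n\ge2$ and any nondecreasing $\omega$, there is a normal family $F(\cdot,a)$ with $n$ honest parameters and $\log^+\sup_{\|a\|\le r}|F(0,a)|=O(\omega(r))$ if and only if
$$\int^\infty\Big(\frac{\log r}{\omega(r)}\Big)^{1/(n-1)}\frac{dr}{r}<\infty .$$
When the integral converges, such families are dense among all entire functions of $(z,a)$. We also find the exact threshold for infinitely many parameters.

## 1. Introduction

Let $E$ be a complex Banach space, usually $\mathbb C^N$ with the maximum norm, and let $F:\mathbb C\times E\to\mathbb C$ be holomorphic. We call $F$ *normal* if $\{F(\cdot,a):a\in E\}$ is a normal family on $\mathbb C$, the limit $\infty$ being allowed.

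The number of honest parameters is the *rank* of $F$: the supremum over $a$ of the rank of the differential of $a\mapsto F(\cdot,a)\in\mathcal O(\mathbb C)$. If $F=\sum_j c_j(a)z^j$, then
$$\operatorname{rank}F=\sup_{a}\ \dim\operatorname{span}\{dc_j(a):j\ge0\}.$$
A function of rank $n$ cannot be written as $G(z,H(a))$ with $G,H$ holomorphic and $H$ valued in $\mathbb C^{n-1}$.

### Previous results

Rubel [HL, Problem 2.73] asked for a normal $F\in\mathcal O(\mathbb C\times\mathbb C^2)$ that is not of the form $G(z,H(a,b))$ with entire functions $G,H$. The best result we know of on this problem is the following.

**Theorem (He–Tang–Zhang [HTZ]).** *There is a normal entire function $F(z,a,b)=U(a,b)+zV(a,b)$ such that $F_bF_{az}-F_aF_{bz}$ has no zeros.*

Their map $(U,V)$ parametrizes a thin attracting basin and comes from a theorem of Rosay and Rudin [RR]. The result concerns two parameters. It does not address the growth of the examples, or whether the rigidity Rubel asked about holds in any natural class.

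### New results

Throughout, $\omega:[1,\infty)\to(0,\infty)$ is an arbitrary nondecreasing function. Put
$$M_F(r)=\sup_{\|a\|\le r}|F(0,a)|,\qquad I_n(\omega)=\int_e^\infty\Big(\frac{\log r}{\omega(r)}\Big)^{1/(n-1)}\frac{dr}{r}.$$

**Theorem A.** *Let $n\ge2$.*

**(i) Rigidity.** *Suppose $I_n(\omega)=\infty$. Then every normal $F$ with $\log^+M_F(r)=O(\omega(r))$ has rank at most $n-1$. If moreover $n=2$ and $E=\mathbb C^N$, then $F(z,a)=G(z,H(a))$ with $G\in\mathcal O(\mathbb C^2)$ and $H\in\mathcal O(\mathbb C^N)$.*

**(ii) Existence.** *Suppose $I_n(\omega)<\infty$. Then there is a normal $F\in\mathcal O(\mathbb C\times\mathbb C^n)$, polynomial of degree $d=n-1$ in $z$, such that $a\mapsto F(\cdot,a)$ is injective, the Wronskian $\det(\partial_z^i\partial_{a_j}F)_{0\le i,j<n}$ is a nonzero constant, and for all large $r$*
$$|F(z,a)|\le(1+|z|)^d e^{\omega(r)}\qquad(z\in\mathbb C,\ \|a\|\le r).\tag{1}$$

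**(iii) Density.** *Suppose $I_n(\omega)<\infty$. Then every entire function on $\mathbb C\times\mathbb C^n$ is a locally uniform limit of normal functions $F$ that satisfy (1) for some $d$, and for which $a\mapsto F(\cdot,a)$ is injective and has rank $n$ at every point.*

For example, $n$ honest parameters are compatible with
$$\log^+ M_F(r)=O\big((\log r)^n(\log\log r)^q\big)$$
if and only if $q>n-1$. So the theorem of [HTZ] holds for every number of parameters, with functions of order zero. On the other hand, Rubel's question has a negative answer when $\log^+ M_F(r)=O((\log r)^2\log\log r)$, and in particular when $F(0,\cdot)$ is a polynomial.

**Theorem B.** *A normal $F$ of infinite rank with $\log^+M_F(r)=O(\omega(r))$ exists, for some Banach space $E$, if and only if*
$$\omega(r)/(\log r)^p\to\infty\quad\text{for every }p.\tag{2}$$
*If (2) holds, one can take $E=\ell^\infty$, with $a\mapsto F(\cdot,a)$ injective and with injective differential at every point.*

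The rigidity rests on a Liouville theorem for the Monge–Ampère operator. We write psh for plurisubharmonic.

**Theorem C.** *Let $Z$ be a complex manifold of dimension $m\ge1$ with a smooth strictly psh exhaustion $\psi$, and put $\nu(t)=\int_{\{\psi<t\}}(dd^c\psi)^m$. If*
$$\int^\infty\nu(t)^{-1/m}\,dt=\infty,$$
*then $(dd^ch)^m=0$ for every bounded psh function $h$ on $Z$.*

### Relation to earlier methods

For $m=1$, Theorem C is the classical Ahlfors–Nevanlinna parabolicity test, and that case suffices for Theorem A(i) with $n=2$.

In higher dimensions, Liouville theorems under slow volume growth are due to Sibony–Wong [SW], Kaneko [K] and Takegoshi [T]. Their use in the study of slowly growing entire maps goes back to [SW]. Those theorems show that bounded psh functions are constant, under hypotheses of the type $\nu(t)=O(t)$ or $\int^\infty dt/\nu=\infty$. Theorem C draws a weaker conclusion but allows $\nu(t)$ as large as $(t\log t)^m$. This is what separates the thresholds for different $n$.

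From [HTZ] we take the idea of obtaining normality from a Fatou–Bieberbach domain on which one coefficient dominates the others. Our maps are infinite compositions of shears, as in Dixon–Esterle [DE] and Bera–Verma [BV]. We control their images by a nonautonomous version of the filtration for shift-like maps [BP]. Related nonautonomous systems are studied by Fornæss [F] and by Boc Thaler [Bo], where a summability condition and a parabolicity criterion appear for basins in $\mathbb C^2$.

### Notation

Put $\varphi(t)=\omega(e^t)$ and $m=n-1$, so that $I_n(\omega)=\int_1^\infty(t/\varphi(t))^{1/m}dt$. Since $\varphi$ is nondecreasing,
$$t\Big(\frac{t}{\varphi(t)}\Big)^{1/m}\le4\int_{t/2}^t\Big(\frac{s}{\varphi(s)}\Big)^{1/m}ds.\tag{3}$$
In particular,
$$I_n(\omega)<\infty\quad\Longrightarrow\quad\varphi(t)/t^n\to\infty.\tag{4}$$

## 2. Proof of Theorem C

Write $Z_t=\{\psi<t\}$ and $\mathrm{MA}(u)=(dd^cu)^m$.

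### 2.1. Tools

We use four standard facts from the Bedford–Taylor theory of bounded psh functions [BT, D1].

**(P1) Stokes' theorem.** Two bounded psh functions on $Z_t$ that agree outside a compact subset have the same total Monge–Ampère mass.

**(P2) Contact sets.** If $u\le v$ are bounded psh functions on an open set, then $\mathbf 1_{\{u=v\}}\mathrm{MA}(u)\le\mathrm{MA}(v)$. This is a special case of Demailly's inequality
$$\mathrm{MA}(\max(u,v))\ge\mathbf 1_{\{u\ge v\}}\mathrm{MA}(u)+\mathbf 1_{\{u<v\}}\mathrm{MA}(v).$$

**(P3) Envelopes.** A bounded upper semicontinuous function $w$ on $Z_t$ has a largest psh minorant $P$. Suppose $P\le g\le w$ on an open set $O$, where $g$ is psh on $O$ and $\mathrm{MA}(g)=0$. Then $\mathrm{MA}(P)=0$ on $O$.

Indeed, take a small coordinate ball in $O$. Balayage gives a psh function $\widehat P\ge P$ that equals $P$ off the ball and has no Monge–Ampère mass in it. The comparison principle gives $\widehat P\le g\le w$ in the ball. Hence $\widehat P=P$.

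**(P4) Energy.** For a bounded psh function $u\le0$ on $Z_t$ that tends to $0$ at the boundary, put $\mathcal E(u)=\int(-u)\mathrm{MA}(u)$. If $u\le v$ are two such functions, then $\mathcal E(v)\le\mathcal E(u)$.

We recall the argument (cf. [C]). Let $\Theta=(dd^cu)^j\wedge(dd^cv)^{m-1-j}$ and $u_\varepsilon=\max(u,-\varepsilon)$. Since $u_\varepsilon-u$ has compact support,
$$\int(u_\varepsilon-u)\,dd^cv\wedge\Theta=\int(-v)\,dd^c(u-u_\varepsilon)\wedge\Theta\le\int(-v)\,dd^cu\wedge\Theta .$$
Let $\varepsilon\downarrow0$ and use $-v\le-u$. This gives $\int(-v)\,dd^cv\wedge\Theta\le\int(-v)\,dd^cu\wedge\Theta$. Applying it for $j=0,\dots,m-1$, we get $\mathcal E(v)\le\int(-v)\mathrm{MA}(u)\le\mathcal E(u)$.

### 2.2. A capacity inequality

Fix an open coordinate ball $B$ whose closure $K$ is a compact ball in the chart. For $t>\max_K\psi$, let $u_t$ be the largest psh minorant of $-\mathbf 1_B$ on $Z_t$. It has the following properties.

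- We have $-1\le u_t\le0$, and $u_t\ge A(\psi-t)$ for a large constant $A$. So $u_t\to0$ at $\partial Z_t$.
- We have $u_t=-1$ on $B$. The same holds on $K$, because a radius is not thin at its endpoint in the complex line containing it.
- By (P3) with $g=0$, the measure $\mathrm{MA}(u_t)$ is carried by $K$.

Define
$$c(t)=\mathrm{MA}(u_t)(K)=\mathcal E(u_t)<\infty.$$

**Lemma 1.** *For $\max_K\psi<t<T$ and $0\le\beta\le1$,*
$$c(T)\le(1-\beta)^mc(t)+\beta^{m+1}\frac{\nu(T)}{(T-t)^m}.$$

*Proof.* Extend $u_t$ by $0$ to $Z_T$. The extension is upper semicontinuous, is continuous at every point of $Z_T\setminus Z_t$, and satisfies $u_T\le u_t$. On $Z_T$ put
$$v=\max\Big(-1,\frac{\psi-T}{T-t}\Big),\qquad w=(1-\beta)u_t+\beta v .$$
By (P1), $\mathrm{MA}(v)$ has total mass $\nu(T)/(T-t)^m$. On $Z_t$ we have $w=(1-\beta)u_t-\beta$, which is psh there.

Let $P$ be the largest psh minorant of $w$ on $Z_T$. Then
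$$(1-\beta)u_T+\beta v\le P\le w\le\beta v .$$
So $P$ tends to $0$ at $\partial Z_T$, and $P=w=-1$ on $K$. Also $P\le-\mathbf 1_B$, so $P\le u_T$. By (P4),
$$c(T)\le\int_{Z_T}(-P)\,\mathrm{MA}(P).$$
We split the integral over four sets.

1. On $K$ we have $-P=1$. By (P2), applied to $P\le w$ on $Z_t$, the contribution is at most $\mathrm{MA}(w)(K)=(1-\beta)^mc(t)$.
2. On $Z_t\setminus K$ there is no mass, by (P3) with $g=w$.
3. Let $p\in Z_T\setminus Z_t$ satisfy $P(p)<w(p)$. Since $P$ is upper semicontinuous and $w$ is continuous at $p$, some constant $g$ satisfies $P<g<w$ near $p$. By (P3), the set of such points carries no mass.
4. On the rest of $Z_T\setminus Z_t$ we have $P=w=\beta v$, so $-P\le\beta$. By (P2), applied to $P\le\beta v$ on $Z_T$, the contribution is at most $\beta\cdot\beta^m\nu(T)/(T-t)^m$.

Adding the contributions proves the lemma. ∎

### 2.3. Conclusion

Suppose $h$ is bounded and psh on $Z$, with $\mathrm{MA}(h)\ne0$. After scaling and adding a constant, $-\frac34\le h\le-\frac14$. Choose $B$ so that $\kappa=\mathrm{MA}(h)(B)>0$. The function $\max(u_t,h)$ equals $h$ on $B$ and equals $u_t$ outside a compact subset of $Z_t$. So (P1) gives $c(t)\ge\kappa$ for all large $t$.

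For large $j$ put
$$\gamma_j=2^j\nu(2^{j+1})^{-1/m},\qquad\beta_j=\min\{1,(\kappa/2)^{1/m}\gamma_j\}.$$
By Lemma 1,
$$c(2^{j+1})\le(1-\beta_j)c(2^j)+\beta_j(\beta_j/\gamma_j)^m\le c(2^j)-\kappa\beta_j/2 .$$
Hence $\sum\beta_j<\infty$, and therefore $\sum\gamma_j<\infty$. Since $\nu$ is nondecreasing, $\int_{2^{j+1}}^{2^{j+2}}\nu^{-1/m}dt\le2\gamma_j$. Thus $\int^\infty\nu^{-1/m}dt<\infty$, contrary to the hypothesis. ∎

## 3. Rigidity: proof of Theorem A(i)

Let $F=\sum c_j(a)z^j$ be normal, of rank at least $n$, with $\log^+M_F=O(\omega)$. We show that $I_n(\omega)<\infty$.

Restrict $F$ to an $n$-dimensional affine subspace on which it has rank $n$. We may then assume that $E=\mathbb C^n$ with the Euclidean norm, and that $\log^+M_F(r)\le C\omega(Cr)$ for large $r$. Put $U=c_0=F(0,\cdot)$.

**Step 1: a level set with a bounded nondegenerate map.** A sequence $F(\cdot,a_k)$ with $U(a_k)$ constant has no subsequence tending to $\infty$. By normality it has a subsequence converging to an entire function. Thus *each $c_j$ is bounded on each level set of $U$*. In particular $U$ is nonconstant, since otherwise all $c_j$ would be constant.

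The set where the $dc_j$ span the cotangent space is open and nonempty. Choose a point $p$ in it with $dU(p)\neq0$. Then choose $V=(c_{j_1},\dots,c_{j_m})$ so that $(U,V)$ is biholomorphic near $p$. By Sard's theorem we may move $p$ slightly so that $\lambda=U(p)$ is a regular value of $U$.

Let $Y=\{U=\lambda\}$, and let $Z$ be the component of $Y$ through $p$. The function $h=|V|^2$ is bounded and psh on the $m$-dimensional manifold $Z$, and it is strictly psh near $p$. Theorem C, with $\psi=\frac12\log(1+|a|^2)$, gives
$$\int^\infty\nu(t)^{-1/m}dt<\infty.\tag{5}$$

**Step 2: the volume of the level set.** Normalize $d^c$ so that $dd^c\log|U-\lambda|=[Y]$, and let
$$\theta(r)=r^{-2m}\int_{Y\cap\{|a|<r\}}\big(\tfrac12dd^c|a|^2\big)^m$$
be Lelong's counting function. It is nondecreasing. By Jensen's formula, $\int_r^R\theta(s)\,ds/s$ is the difference of the means of $\log|U-\lambda|$ over the spheres of radii $R$ and $r$ (see [D2, Chapter III]). Hence, for large $t$,
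$$t\,\theta(e^t)\le\int_{e^t}^{e^{2t}}\theta(s)\frac{ds}s\le\log^+M_F(e^{2t})+O(1)\le C'\varphi(3t).$$
By Stokes' theorem,
$$\int_{Y\cap\{|a|<r\}}(dd^c\psi)^m=\Big(\frac{r^2}{1+r^2}\Big)^m\theta(r)\le\theta(r).$$
Since $\{\psi<t\}\subset\{|a|<e^t\}$, we obtain
$$\nu(t)\le C'\varphi(3t)/t.\tag{6}$$
Together, (5) and (6) give $I_n(\omega)<\infty$. This proves the rank bound.

**Step 3: factorization.** Suppose $E=\mathbb C^N$ and $\operatorname{rank}F\le1$, so that $dc_i\wedge dc_j\equiv0$ for all $i,j$. We may assume that some $c_j$ is nonconstant.

Eremenko and Rubel [ER] proved that any family of pairwise dependent nonconstant entire functions on $\mathbb C^N$ has a common right factor. That is, there are a nonconstant $H\in\mathcal O(\mathbb C^N)$ and functions $g_j\in\mathcal O(\mathbb C)$ with $c_j=g_j\circ H$. For constant $c_j$ we take $g_j$ constant.

The map $H$ is open and omits at most one value. So every sufficiently large circle $|w|=s$ lies in $H(L)$ for some compact set $L$. By the maximum principle and Cauchy's estimates,
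$$\max_{|w|\le s}|g_j(w)|\le\max_L|c_j|\le C_{L,R}R^{-j}\qquad\text{for every }R>0.$$
Thus $G(z,w)=\sum g_j(w)z^j$ is entire, and $F(z,a)=G(z,H(a))$. ∎

## 4. The construction

One construction serves for both finitely and infinitely many parameters. Let $\mathbb N=\{0,1,2,\dots\}$. The data are:

- a strictly increasing map $\sigma:\mathbb N\to\mathbb N$ with $\sigma(k)\ge k+2$;
- a nondecreasing sequence $t_k\to\infty$ with $t_0\ge1$.

Let $J=\mathbb N\setminus\sigma(\mathbb N)$, which contains $0$ and $1$. Each $k$ is uniquely of the form $\sigma^p(j)$ with $p\ge0$ and $j=j(k)\in J$, where $\sigma^p$ denotes the iterate. Put
$$\rho(k)=\sigma(k)-1,\qquad\varepsilon_k=2^{-k-3}e^{-t_k},\qquad\tau_k=\log\frac2{\varepsilon_k}=t_k+(k+4)\log2 .$$

**Proposition 2.** *Assume that*
$$\sum_{p\ge0}2^{-p}\tau_{\rho^p(k)}<\infty\quad\text{for every }k.\tag{7}$$
*Then there is an injective holomorphic map $\Phi=(x_j)_{j\in J}:\ell^\infty(J)\to\ell^\infty(J)$, with injective differential at every point, and there are constants $R_j\ge1$, such that:*

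*(a) $|x_j|\le R_j\max(1,|x_0|)^{1/2}$ everywhere, for $j\in J\setminus\{0\}$;*

*(b) $\|\Phi(a)\|\le(1+2r)^{2^q}$ if $q\in\mathbb N$ and $\|a\|\le r\le e^{t_q}$;*

*(c) $\|\Phi(a)-a\|\le r^2e^{-t_0}$ if $\|a\|\le r\le e^{t_0}$;*

*(d) $\det D\Phi\equiv1$ if $\sigma(k)=k+n$ for all $k$.*

*Proof.* We construct functions $x_k(a)$, for all $k\in\mathbb N$, that solve
$$x_k=x_{\sigma(k)}+\varepsilon_kx_{k+1}^2,\qquad\lim_{p\to\infty}x_{\sigma^p(j)}=a_j\quad(j\in J).\tag{8}$$

**Existence and bounds.** For $L\in\mathbb N$ put $x_k^L=a_{j(k)}$ when $k\ge L$. Define $x_k^L$ for $k<L$ by the recursion in (8), working downwards. These are polynomials in the coordinates of $a$, and
$$x_k^L=a_{j(k)}+\sum_{\substack{i\in\{k,\sigma(k),\sigma^2(k),\dots\}\\ i<L}}\varepsilon_i\,(x_{i+1}^L)^2.\tag{9}$$

Let $\|a\|\le r\le e^{t_q}$. Downward induction in (9) shows, for $k\ge q$, that $|x_k^L|\le2r$ and
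$$|x_k^L-a_{j(k)}|\le4r^2\sum_{i\ge k}\varepsilon_i\le2^{-k}r^2e^{-t_k}\le2^{-k}r.\tag{10}$$
The numbers $\mu_k=\sup_{l\ge k}|x_l^L|$ satisfy $1+\mu_k\le(1+\mu_{k+1})^2$. Hence
$$\sup_k|x_k^L|\le(1+2r)^{2^q}.\tag{11}$$

Now let $L'>L\ge q\ge1$ and $\delta=\sup_{k\ge q}|x_k^{L'}-x_k^L|$. By (9),
$$\delta\le4r\delta\sum_{i\ge q}\varepsilon_i+4r^2\sum_{i\ge L}\varepsilon_i\le\frac\delta2+2^{-L}r .$$
So $\delta\le2^{1-L}r$. The entries with $k<q$ are fixed polynomials in finitely many entries with $k\ge q$.

It follows that $(x_k^L)_k$ converges in $\ell^\infty(\mathbb N)$ as $L\to\infty$, uniformly for $a$ in bounded sets. The limit $(x_k)_k$ is holomorphic and satisfies (8), (10) and (11). This gives (b) and (c).

**Injectivity.** If $l\notin J$, then $l=\sigma(k)$ with $k+1<l$, and $x_l=x_k-\varepsilon_kx_{k+1}^2$. By induction, every $x_l$ is a fixed polynomial in finitely many of the $x_j$ with $j\in J$. So $\Phi(a)$ determines every $x_l(a)$, and hence determines $a$ by (8).

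Likewise, $D\Phi(a)\xi=0$ implies $dx_l(a)\xi=0$ for all $l$. By (10), the limit in (8) is uniform on bounded sets, so it may be differentiated. This gives $\xi=0$.

If $\sigma(k)=k+n$, then $J=\{0,\dots,n-1\}$. The map $a\mapsto(x_0^L,\dots,x_{n-1}^L)$ is obtained by applying, for $k=L-1,\dots,0$, the shear that adds $\varepsilon_k$ times the square of coordinate $(k+1)\bmod n$ to coordinate $k\bmod n$. Each shear has Jacobian $1$, which proves (d).

**Domination.** For $k\ge0$, use (7) to define
$$\log R_{k+1}=\sum_{p\ge0}2^{-p-1}\tau_{\rho^p(k)} .$$
Both $\rho$ and $\tau$ are increasing, so $(R_k)_{k\ge1}$ is increasing. Moreover,
$$R_{k+1}\ge2/\varepsilon_k,\qquad\varepsilon_kR_{k+1}^2=2R_{\sigma(k)}.\tag{12}$$
Fix $a$. We claim that for every $k\ge0$,
$$|x_{k+1}|>R_{k+1}\quad\Longrightarrow\quad|x_k|\ge\tfrac12\varepsilon_k|x_{k+1}|^2\ge|x_{k+1}|.\tag{13}$$

This is vacuous for large $k$, because $(x_k)$ is bounded and $R_k\to\infty$. Suppose it holds for all indices greater than $k$. Then $|x_{l+1}|\le\max(R_{l+1},|x_l|)$ for all $l>k$, and therefore
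$$|x_{\sigma(k)}|\le\max(R_{\sigma(k)},|x_{k+1}|).$$
If $|x_{k+1}|>R_{k+1}$, then by (12) both entries of this maximum are at most $\frac12\varepsilon_k|x_{k+1}|^2$. The recursion (8) now gives (13) for $k$. The claim follows by downward induction.

By (13), $|x_j|\le\max(R_j,|x_1|)$ for $j\ge1$. By (13) with $k=0$ and by (12),
$$|x_1|\le\max\big(R_1,(2|x_0|/\varepsilon_0)^{1/2}\big)\le R_1\max(1,|x_0|)^{1/2}.$$
This proves (a). ∎

We next choose the $t_k$ to fit the prescribed growth.

**Lemma 3.** *Suppose $\varphi(t)/t\to\infty$, and let $T\ge1$. Put*
$$s_k=\sup\big(\{1\}\cup\{t\ge1:\varphi(t)<2^{k+2}t\}\big),\qquad t_k=\max(T+k,s_k).$$
*Then $(t_k)$ is finite, nondecreasing and tends to $\infty$, and the following hold.*

1. *A map satisfying Proposition 2(b) obeys $\sup_{\|a\|\le r}\|\Phi(a)\|\le e^{\omega(r)}$ for $r>e^{t_0}$.*
2. *If $I_n(\omega)<\infty$, then (7) holds for $\sigma(k)=k+n$.*
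3. *If (2) holds, then (7) holds for some $\sigma$ with $J$ infinite.*

*Proof.* The properties of $(t_k)$ are immediate from the definition.

*Part 1.* Let $t=\log r>t_0$, and let $q\ge1$ be minimal with $t\le t_q$. Then $t>s_{q-1}$, so $\varphi(t)\ge2^{q+1}t$. Since $r>e$, we have $1+2r\le r^2$. Hence $2^q\log(1+2r)\le2^{q+1}t\le\omega(r)$.

*Part 2.* If $2^i<s_k\le2^{i+1}$ with $i\ge0$, then some $t\in(2^i,2^{i+1}]$ satisfies $\varphi(t)<2^{k+2}t$. Therefore $2^{-k}<2^{i+3}/\varphi(2^i)$. Summing a geometric series gives
$$\sum_{k:\ 2^i<s_k\le2^{i+1}}2^{-k/m}s_k\le C_m\,2^i\Big(\frac{2^i}{\varphi(2^i)}\Big)^{1/m}.$$
By (3), the right side is summable in $i$. The terms with $s_k=1$ also have a finite sum. So $\sum_k2^{-k/m}s_k<\infty$, and hence $\sum_k2^{-k/m}\tau_k<\infty$. Since $\rho^p(k)=k+pm$, this gives (7).

*Part 3.* For each $p\ge1$ there is $b_p>0$ with $\varphi(t)\ge b_pt^{p+1}$ on $[1,\infty)$. So $s_k=O(2^{k/p})$ for every $p$, and $\log\tau_k=o(k)$. Put
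$$\eta_k=\sup_{l\ge k}\frac{\log_2\tau_l}{l+1},\qquad m_k=\max\Big(1,\Big\lfloor\frac1{2\eta_k}\Big\rfloor\Big),\qquad\sigma(k)=k+1+m_k .$$
Then $m_k$ is nondecreasing and tends to $\infty$, and $\tau_k\le2^{(k+1)/(2m_k)}$ for large $k$. The set $J$ is infinite, because $J\cap[0,\sigma(k)]$ has $\sigma(k)-k$ elements.

Fix $k$ and let $k_p=\rho^p(k)$. Since $(m_l)$ is nondecreasing, $k_p\le k+p\,m_{k_p}$. Thus $\tau_{k_p}\le2^{(k+1+p)/2}$ for large $p$, which gives (7). ∎

## 5. Proofs of Theorems A(ii), A(iii) and B

The next lemma is a mild extension of the normality argument in [HTZ].

**Lemma 4.** *Let $\lambda:E\to\mathbb C$ and $0\le\gamma<1$. Suppose that for every $R$ there is $C_R$ with*
$$|F(z,a)-\lambda(a)|\le C_R\max(1,|\lambda(a)|)^\gamma\qquad(|z|\le R,\ a\in E).$$
*Then $F$ is normal.*

*Proof.* Any sequence of parameters has a subsequence along which $\lambda$ is bounded or tends to $\infty$. In the first case the functions are locally uniformly bounded, and Montel's theorem applies. In the second case they tend to $\infty$ locally uniformly. ∎

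Given $\Phi$ from Proposition 2, set $R_0=1$ and
$$F(z,a)=\sum_{j\in J}\frac{x_j(a)}{R_j}\,\frac{z^j}{j!}.\tag{14}$$
The series converges uniformly on bounded sets, so $F$ is holomorphic. By Proposition 2(a),
$$|F(z,a)-x_0(a)|\le e^{|z|}\max(1,|x_0(a)|)^{1/2}.$$
So $F$ is normal by Lemma 4. The Taylor coefficients of $F(\cdot,a)$ with index in $J$ are fixed nonzero multiples of the components of $\Phi(a)$. Hence $a\mapsto F(\cdot,a)$ is injective and has injective differential at every point.

**Proof of Theorem A(ii).** By (4), Lemma 3 applies. Take $\sigma(k)=k+n$, so that $\ell^\infty(J)=\mathbb C^n$, and define $F$ by (14). It has degree $n-1$ in $z$, and (1) follows from part 1 of Lemma 3.

The Wronskian matrix is the product of a triangular matrix with diagonal entries $1/R_j$ and the matrix $D\Phi(a)$. By Proposition 2(d), its determinant is the constant $1/(R_1\cdots R_{n-1})$. ∎

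**Proof of Theorem A(iii).** It suffices to approximate a polynomial $Q_0(z,a)$, say of total degree at most $D$. For $\delta>0$ put
$$Q(z,x)=Q_0(z,x)+\delta\sum_{j=0}^{n-1}x_jz^{D+1+j}+\delta x_0^{D+2}.$$
Construct $\Phi:\mathbb C^n\to\mathbb C^n$ as in (ii), with $\omega/(D+3)$ in place of $\omega$. Set $F(z,a)=Q(z,\Phi(a))$.

The coefficient of $z^{D+1+j}$ in $F$ is $\delta x_j(a)$. So $a\mapsto F(\cdot,a)$ is injective and has rank $n$ everywhere.

By Proposition 2(a), for $|z|\le R$,
$$|F-\delta x_0^{D+2}|\le C_R\max(1,|x_0|)^{D+1}.$$
So $F$ is normal, by Lemma 4 with $\lambda=\delta x_0^{D+2}$ and $\gamma=(D+1)/(D+2)$.

We also have $|F|\le C(1+|z|)^{D+n}\max(1,\|\Phi\|)^{D+2}$. Since $\omega(r)\to\infty$, this gives (1) with $d=D+n$.

Finally, by Proposition 2(c), $\Phi$ tends to the identity locally uniformly as $T\to\infty$ in Lemma 3. Choosing first $\delta$ small and then $T$ large makes $F$ as close to $Q_0$ as we wish on any given compact set. ∎

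**Proof of Theorem B.** Suppose such an $F$ of infinite rank exists. By Theorem A(i), $I_n(\omega)<\infty$ for every $n$, and (4) gives (2).

Conversely, assume (2). Choose $\sigma$ by part 3 of Lemma 3, so that $\ell^\infty(J)\cong\ell^\infty$. The function (14) is normal and has the stated injectivity properties. By part 1 of Lemma 3, $M_F(r)\le e^{\omega(r)}$ for large $r$. ∎

**Remark (sharpness of Theorem C).** Apply the construction with $n=m+1$ and $\omega(r)=(\log r)^{m+1}(\log\log r)^{m+\varepsilon}$ for large $r$, where $\varepsilon>0$. By Proposition 2, $(x_1,\dots,x_m)$ maps each level set of $x_0$ biholomorphically onto a bounded open subset of $\mathbb C^m$. So these manifolds carry bounded strictly psh functions. By (6), they satisfy $\nu(t)=O(t^m(\log t)^{m+\varepsilon})$. Theorem C shows that no such example exists with $\varepsilon=0$.
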